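\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Example}[Def]{Example}
\newtheorem{Step}{Step}
\newenvironment{Exa}{\begin{Example}\rm}{\end{Example}}

\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fbd}{{\rm fbd}}
\newcommand{\Sym}{{\rm Sym}}

\title{Finite sets in fibres:\\ singular targets and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kwieci\'nski--Tworzewski invariant counts how many points of a special
fibre of a holomorphic map can be approximated together by points of general
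fibres. We show that their formula for it, proved for smooth targets, holds for
every locally irreducible target up to an error of at most the embedding
codimension. This error is attained. For hypersurfaces with arbitrary
singularities the formula is exact, apart from one pair of values. For smooth
targets we approximate points with multiplicities, and find the optimal lower
bound for the number of sheets near a fibre of positive dimension.
\end{abstract}

\section{Introduction.}

Kwieci\'nski and Tworzewski \cite{KT} measured the failure of openness of a
holomorphic map $f:X\to Y$ by a number $\phi(f)$. It is the largest $i$ such
that any $i$ points of a fibre are limits of $i$ points lying in a common
general fibre. Their main theorem says that, for $Y$ locally irreducible of
dimension $d$, either $f$ is open and $\phi(f)=\infty$, or $\phi(f)\leq d-1$.
The bound $d-1$ is attained, so a stronger theorem has to say what the finite
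value is. For smooth $Y$ they identified it with a number $\Phi(f)$ read off
the dimensions of the fibres. For singular $Y$ they obtained only
$\phi(f)\leq\Phi(f)$, and showed that equality may fail. They also deduced that
a generically finite map to a manifold, with a single special fibre of
dimension $w$, has at least $[(d-1)/w]$ sheets.

The openness criterion was later carried over to algebraic morphisms
\cite{ABM1} and, for smooth targets, to flatness \cite{ABM2}. The work closest
to ours is that of Seyedinejad \cite{Sey}, who bounded $\phi(f)$ from below for
singular $Y$. His bound depends on a presentation of $X$ as a subspace of a
product $Y\times\Omega$. It is exact when $X$ is a set-theoretic complete
intersection there. Each further equation is added to the denominator of the
formula, so that otherwise a fixed proportion of a large $\Phi(f)$ is lost. He
also proved $\phi=\Phi$ for targets with a finite desingularization.

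We shall prove that $\Phi(f)-c\leq\phi(f)\leq\Phi(f)$ for every map to a
locally irreducible space of embedding codimension $c$ (Theorem
\ref{general}). This contains both the main theorem of \cite{KT} and the
formula for smooth targets, and the error $c$ is optimal. For hypersurfaces we
remove the error, except when $\phi(f)=1$ and $\Phi(f)=2$ (Theorem
\ref{hyper}). Thus the counterexample given in \cite{KT} shows the only pair of
values at which the formula can fail over a hypersurface.

For generically finite maps to a manifold we go further and allow several
points of the general fibre to tend to the same limit. This leads to a sharp
criterion (Theorem \ref{weights}) and to the best possible bound for the number
of sheets (Theorem \ref{sheets}). In the case of a single special fibre the
bound is at least $d-w$. For fixed $w$ it is asymptotically at least $w!$ times
the old one, and for $w\geq\sqrt d$ it is exponential in $\sqrt{d-w}$.

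Several ideas come from elsewhere. The dimension count in fibred products is
that of \cite{KT}. Testing a dimension inequality on a hypersurface by an
intersection number in the ambient manifold goes back to Hochster \cite{Ho};
its topological meaning for isolated singularities was found by Buchweitz and
van Straten \cite{BvS}. The cohomology class which we attach to a map is a
topological form of Barlet's relative fundamental class \cite{Ba}. Proposition
\ref{purity} is in the spirit of the theorem of Gaffney and Lazarsfeld
\cite{GL} on higher ramification loci, though the proof is different. The
numbers in our optimal bound have been studied for other purposes by Gabrielov
and Khovanskii \cite{GK} and by Pukhlikov \cite{Pu}.

\section{Statement of results.}

Analytic spaces are reduced, have a countable base and carry the
transcendental topology. Throughout, $f:X\to Y$ is holomorphic and $Y$ is
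locally irreducible of pure dimension $d$. We write
$\fbd_xf=\dim_xf^{-1}(f(x))$, and square brackets denote the integer part.
The dimension of a subset of $Y$ is the largest dimension of a complex
submanifold contained in it.

\begin{Def}
Let $x_1,\dots,x_i$ be distinct points of one fibre of $f$, and let
$m_1,\dots,m_i$ be positive integers. We call $m_1x_1+\dots+m_ix_i$
{\bf approximable} if, for any neighbourhoods $U_j$ of the $x_j$, the set
$$\{y\in Y:\ \#(f^{-1}(y)\cap U_j)\geq m_j\ \mbox{ for } j=1,\dots,i\}$$
has nonempty interior.
\end{Def}

When all $m_j$ equal $1$, this is approximation by general fibres in the sense
of \cite{KT}. Thus $\phi(f)$ is the supremum of the integers $i\geq0$ such that
every set of at most $i$ points of a fibre is approximable.

\begin{Def}
The {\bf excess} of $f$ at $x$ is $e_f(x)=\fbd_xf-(\dim_xX-d)\geq0$. For
$v\geq1$ put
$$\gamma_v=\gamma_v(f)=d-\dim f(\{e_f\geq v\}),$$
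with $\gamma_v=\infty$ if this set is empty, and put
$$\Phi(f)=\inf_{v\geq1}\left[\frac{\gamma_v-1}{v}\right].$$
\end{Def}

This is the infimum of \cite[Theorem 11]{KT}, written without a rank
partition. We say that $Y$ has {\it embedding codimension at most $c$} if each
of its germs embeds in $\C^{d+c}$.

\begin{Thm}
\label{general}
Let $f:X\to Y$ be a holomorphic map, the space $Y$ being locally irreducible,
of pure dimension $d$ and of embedding codimension at most $c$. Then
$$\Phi(f)-c\ \leq\ \inf_{v\geq1}\left[\frac{\gamma_v-c-1}{v}\right]\ \leq\
\phi(f)\ \leq\ \Phi(f).$$
\end{Thm}

Nothing is assumed about $X$. If $e_f$ vanishes identically, then $f$ is open;
otherwise $\Phi(f)\leq d-1$. This gives back \cite[Theorem 4]{KT}, and the case
$c=0$ is \cite[Theorem 11]{KT}. The following example shows that both lower
bounds are attained for every $c$.

\begin{Exa}
\label{segre}
Let $Y$ be the normal space of $2\times(c+1)$ matrices of rank at most one. It
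has dimension $c+2$ and lies in $\C^{2c+2}$. Let $X$ consist of the pairs
$(A,\ell)$, where $\ell$ is a line in $\C^2$ containing the image of $A$. The
projection $f:X\to Y$ is an isomorphism over $Y-\{0\}$ and has a projective
line as its fibre over $0$. Hence $\phi(f)=1$, while $\gamma_1=c+2$ and
$\Phi(f)=c+1$.
\end{Exa}

For $c=1$ this is \cite[Example 12]{KT}. No other pair of values is possible
for a discrepancy over a hypersurface, however large its singular locus may be.

\begin{Thm}
\label{hyper}
Let $f:X\to Y$ be a holomorphic map, the space $Y$ being locally irreducible,
of pure dimension, and locally a hypersurface in a manifold. Then
$$\phi(f)=\Phi(f),$$
unless $\phi(f)=1$ and $\Phi(f)=2$. In the exceptional case $\gamma_v=2v+1$
for some $v$.
\end{Thm}

We now turn to multiplicities. Call $f$ {\it generically finite} if $X$ has
pure dimension $d$ and the analytic set $E=\{x:\fbd_xf>0\}$ is nowhere dense
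in $X$. Here $X$ may be singular and $f$ need not be proper.

Let $\cO_w$ be the ring of germs at $0\in\C^w$. Fix $m\geq1$, and let $J_w$ be
the vector space of polynomial maps $g:(\C^w,0)\to(\C^w,0)$ of degree at most
$n$, where $n\geq m$. The condition $\dim\cO_w/(g)\geq m$ depends only on the
$(m-1)$-jet of $g$. It defines an algebraic cone $C_w(m)\subset J_w$, whose
codimension does not depend on $n$.

\begin{Def}
Let $a_w(m)$ be the codimension of $C_w(m)$ in $J_w$, and let
$$\mu_w(a)=\sup\{m:\ a_w(m)\leq a\}.$$
\end{Def}

Thus $\mu_w(a)$ is the largest multiplicity of the root $0$ which occurs in
codimension $a$ among systems of $w$ equations in $w$ unknowns.

\begin{Thm}
\label{weights}
{\rm 1.} Let $f:X\to Y$ be generically finite, the space $Y$ being smooth. Let
$x_1,\dots,x_i$ be distinct points of one fibre, with $w_j=\fbd_{x_j}f\geq1$.
Suppose that
$$\sum_{j=1}^i\bigl(a_{w_j}(m_j)+\min(v,w_j)\bigr)<\gamma_v
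\qquad\mbox{for } 1\leq v\leq\max_jw_j.$$
Then $m_1x_1+\dots+m_ix_i$ is approximable. If $f$ has only one non-discrete
fibre, the condition reads
\begin{equation}
\label{cond}
\sum_{j=1}^i\bigl(w_j+a_{w_j}(m_j)\bigr)<d.
\end{equation}

{\rm 2.} Suppose that integers $1\leq w_j<d$ and $m_j\geq1$ violate
{\rm(\ref{cond})}. Then there is a generically finite map from a manifold to
$\C^d$ with only one non-discrete fibre, and there are distinct points $x_j$ in
that fibre, with $\fbd_{x_j}f=w_j$, such that $m_1x_1+\dots+m_ix_i$ is not
approximable.
\end{Thm}

Since $a_w(1)=0$, the hypothesis of part 1 holds when all $m_j=1$ and
$i\leq\Phi(f)$. This is the case treated in \cite{KT}. At the other extreme we
have a single point with a large multiplicity.

\begin{Thm}
\label{sheets}
{\rm 1.} Let $f:X\to Y$ be generically finite, the space $Y$ being smooth. Let
$x\in E$, $w=\fbd_xf$ and $s=d-\dim_xE$. Then every neighbourhood of $x$
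contains at least
$$\mu_w(s-1)$$
points of each fibre over some nonempty open subset of $Y$.

{\rm 2.} For all $w,s\geq1$ and $d\geq w+s$ there is a generically finite map
from a manifold to $\C^d$ with the following properties. The set $E$ is
nonempty of pure codimension $s$, the fibre dimension equals $w$ along $E$, and
no discrete fibre has more than $\mu_w(s-1)$ points.
\end{Thm}

The size of this bound is shown by the following elementary estimates, for
which we claim no novelty. The exponential one appears in \cite{Pu}, together
with an upper bound of the form $\sqrt a\,e^{{\rm const}\sqrt a}$ for $w=a$.

\begin{Prop}
\label{numbers}
The numbers $\mu_w(a)$ are finite, and
\begin{enumerate}
\item $\mu_w(a)\geq a+1$, with equality for $w\leq2$,
\item $\mu_w(a)\geq2^{\min(w,[\sqrt a])}$,
\item $\liminf_{a\to\infty}\mu_w(a)/a\geq(w-1)!$ for fixed $w$.
\end{enumerate}
\end{Prop}

At a general point of a component of $E$, the number which enters
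\cite[Theorems 14 and 15]{KT} is $[(s+w-1)/w]$. Theorem \ref{sheets} replaces
it by at least $s$. For example, if $d=111$ and the only non-discrete fibre has
dimension $10$, the bound rises from $11$ to at least $1024$.

If $f$ is proper and $Y$ is connected, Theorem \ref{sheets} bounds the degree
of $f$. In general one can only ask for a nonempty open set of fibres, as in
\cite{Sey}, and not a dense one. To see this, keep in \cite[Example 16]{KT}
only the roots which lie in a disc.

Two questions remain open here. For $c\geq2$ we do not know whether
$\phi(f)=\Phi(f)$ as soon as $\Phi(f)\geq c+2$. Also, our extremal maps are not
proper, and we do not determine the optimal bound among proper maps.

\section{Vertical components and the excess.}

An irreducible component of a space mapped to $Y$ is called {\it vertical} if
its image has empty interior. Equivalently, the generic rank of the map on it
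is less than $d$. Let $X^{\{i\}}$ be the $i$-fold fibred product of $X$ over
$Y$. We shall use three facts from \cite{KT}.

\begin{itemize}
\item[(A)] $\phi(f)\geq i$ if and only if $X^{\{i\}}$ has no vertical
component (Propositions 22 and 23).
\item[(B)] The set $f(\{e_f\geq1\})$ is of first category (Lemma 26). In
particular $\gamma_v\geq1$.
\item[(C)] If $e_f(x)=0$, then $f$ maps neighbourhoods of $x$ onto
neighbourhoods of $f(x)$ (proof of Theorem 27).
\end{itemize}

Let $f_j:X_j\to Y$, $j=1,\dots,k$, be maps of pure-dimensional spaces, and put
$q_j=\dim X_j-d$. A {\it stratum} of $X_1\times_Y\dots\times_YX_k$ will mean a
connected submanifold $N$ on which the map to $Y$ has constant rank $r$ and
each function $e_{f_j}(x_j)$ has a constant value $e_j$. The fibre dimension is
upper semicontinuous in the analytic Zariski topology \cite[Chapter V]{Lo}.
Hence every nonempty analytic subset of the fibred product has a nonempty open
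subset which is a stratum. It also has a finite filtration by closed analytic
subsets such that the connected components of the successive differences are
strata.

A fibre of the fibred product is a product of fibres, and the image of $N$
contains a submanifold of dimension $r$. Therefore
\begin{equation}
\label{count}
\dim N\leq r+\sum_{j=1}^k(q_j+e_j),\qquad
r\leq d-\gamma_{e_j}(f_j)\ \mbox{ whenever } e_j\geq1.
\end{equation}

The next lemma is due to Kwieci\'nski and Tworzewski. We include a proof in our
notation.

\begin{Lem}
\label{upper}
$\phi(f)\leq\Phi(f)$.
\end{Lem}

\proofof{Lemma \ref{upper}}
Suppose that $iv\geq\gamma_v$ and $\phi(f)\geq i$. The set $\{e_f\geq v\}$ is a
countable union of submanifolds on which the rank of $f$ and $\dim_xX$ are
constant. By Baire's theorem it contains a submanifold $N$, with $\dim_xX=m$
along $N$, which $f$ maps isomorphically onto a submanifold $S$ of dimension
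$d-\gamma_v<d$. Replacing $X$ by a neighbourhood of a point of $N$, we may
assume that $\dim X=m$.

By (A) and (B) we have $\dim X^{\{i\}}\leq d+i(m-d)$. On the other hand, the
part of $X^{\{i\}}$ lying over $S$ has dimension at least
$$d-\gamma_v+i(m-d+v)\geq d+i(m-d).$$
It therefore has nonempty interior in $X^{\{i\}}$, which contradicts (A).
\eop

\section{Maps to a locally irreducible space.}

The point of this section is that the singularities of $Y$ need be paid for
only once, and not once for each factor of a fibred power.

Let $X'$ be pure-dimensional and let $b\geq0$. Say that a map $X'\to Y$ has
{\it property $(I_b)$} if, for every holomorphic map $B\to Y$ from a
pure-dimensional space, the dimension of $B\times_YX'$ at each of its points is
at least
$$\dim B+\dim X'-d-b.$$
If $Y$ has embedding codimension at most $c$, then $B\times_YX'$ is locally
given in $B\times X'$ by $d+c$ equations. So every such map has property
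$(I_c)$.

By a {\it piece} of $X$ we mean the union $X'$ of the irreducible components of
maximal dimension of a finite-dimensional open subset of $X$. Every point of
$X$ lies in a piece. For $x\in X'$ we have $\dim_xX'=\dim_xX$, so the excess of
$f|_{X'}$ does not exceed that of $f$. Hence
$\gamma_v(f|_{X'})\geq\gamma_v(f)$.

\begin{Lem}
\label{lower}
Suppose that the restriction of $f$ to every piece has property $(I_b)$, and
that $iv+b<\gamma_v$ for all $v\geq1$. Then $\phi(f)\geq i$.
\end{Lem}

\proofof{Lemma \ref{lower}}
Take $x_1,\dots,x_i$ in one fibre and pieces $X_j\ni x_j$. Put
$q_j=\dim X_j-d$, $P_0=Y$ and $P_k=P_{k-1}\times_YX_k$. We show by induction on
$k\leq i$ that $P_k$ has no vertical component.

Suppose this holds for $P_{k-1}$. By (B), each component of $P_{k-1}$ has a
point near which the map to $Y$ is a submersion of manifolds and at which all
the excesses vanish. So $P_{k-1}$ has pure dimension $d+q_1+\dots+q_{k-1}$.

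If $P_k$ has a vertical component, then some nonempty open subset $N$ of $P_k$
is a stratum of rank $r<d$. Let $v=\max(e_1,\dots,e_k)$. If $v=0$, then by (C)
the image of $N$ has nonempty interior, which is impossible. Hence $v\geq1$.
Property $(I_b)$ with $B=P_{k-1}$ and the inequalities (\ref{count}) give
$$d+\sum_{j=1}^kq_j-b\ \leq\ \dim N\ \leq\ d-\gamma_v+\sum_{j=1}^kq_j+iv.$$
This contradicts the hypothesis and completes the induction.

The image of every neighbourhood of $(x_1,\dots,x_i)$ in $P_i$ therefore has
nonempty interior. So the set $\{x_1,\dots,x_i\}$ is approximable.
\eop

\proofof{Theorem \ref{general}}
The first inequality holds because $v\geq1$. The second is Lemma \ref{lower}
with $b=c$, and the third is Lemma \ref{upper}.
\eop

\section{Maps to a hypersurface.}

Theorem \ref{hyper} rests on the following dimension inequality.

\begin{Prop}
\label{ineq}
Let $Y$ be as in Theorem \ref{hyper}, and let $X$ be pure-dimensional. If
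$\gamma_v(f)\geq2v+2$ for all $v\geq1$, then $f$ has property $(I_0)$.
\end{Prop}

We first note, for any $X$, that
\begin{equation}
\label{novert}
\Phi(f)\geq1\quad\Longrightarrow\quad X\mbox{ has no vertical component}.
\end{equation}
Indeed, at a general point of a vertical component of rank $r$ the excess is
$v=d-r$, and then $\gamma_v\leq v$.

Cohomology will have rational coefficients. We write $H^k_Z$ for cohomology
with supports in $Z$, and $\cH^k_Z$ for the local cohomology sheaves. We need
two classical facts.

\begin{itemize}
\item[(D)] If $Y$ is locally a hypersurface of pure dimension $d$, then
$\Q_Y[d]$ is perverse \cite[Theorem 5.1.20]{Di}. Consequently, if
$\iota:S\to Y$ is the inclusion of a submanifold of dimension $r$, the complex
$\iota^!\Q_Y$ has no cohomology in degrees less than $d-r$.
\item[(E)] An analytic subset $Z$ of pure codimension $k$ in a manifold $M$ has
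a fundamental class $[Z]\in H^{2k}_Z(M)$, and any element of this group is
determined by its restriction near a dense set of points of $Z$. If two
analytic subsets of a manifold meet properly, the product of their classes is
the class of the intersection cycle, all of whose multiplicities are positive
(\cite{BH}, \cite[\S12]{Ch}).
\end{itemize}

\proofof{Proposition \ref{ineq}}
The question is local, and shrinking $X$ does not decrease the $\gamma_v$. So
let $Y=\{h=0\}$, where $h$ is a reduced equation on an open set
$M\subset\C^{d+1}$. Embed $X$ as a closed subset of an open set
$T\subset\C^n$. By means of the graph of $f$ we get closed embeddings
$$X\ \subset\ P=Y\times T\ \subset\ W=M\times T,$$
and $f$ becomes the restriction of the projection $p:P\to Y$. Put
$q=\dim X-d$, and let $u=n-q$ be the codimension of $X$ in $P$. We may take
$u\geq1$. Put also
$$P^0=Y_{\rm reg}\times T,\qquad X'=X-P^0,\qquad \Sigma=\{e_f\geq1\}.$$
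The sets $X'$ and $\Sigma$ are closed and analytic. By (\ref{novert}), $X'$ is
nowhere dense in $X$. The proof has four steps.

\begin{Step}
We have $\cH^k_X(\Q_P)=0$ for $k<2u$, $\cH^k_{X'}(\Q_P)=0$ for $k\leq2u$, and
$\cH^k_\Sigma(\Q_P)=0$ for $k\leq2u+1$.
\end{Step}

Let $\iota_N:N\to P$ be the inclusion of a stratum of $X$, of rank $r$ and
excess $e$. Locally $p$ restricts to a submersion $\pi:N\to S$ onto a
submanifold $\iota:S\to Y$ of dimension $r$. Its fibres have dimension
$l\leq q+e$. Since $p^!=p^*[2n]$ and $\pi^!=\pi^*[2l]$, we have
$$\iota_N^!\Q_P=\iota_N^!p^!\Q_Y[-2n]=\pi^!\iota^!\Q_Y[-2n]
=\pi^*\iota^!\Q_Y[2l-2n].$$
By (D), this complex has no cohomology in degrees less than
$$2u+(d-r)-2e.$$
If $e\geq1$, this number is at least $2u+2$, because
$d-r\geq\gamma_e\geq2e+2$. If $e=0$, it is at least $2u$, and it is at least
$2u+1$ when $N\subset X'$. Now filter $X$, $X'$ and $\Sigma$ by strata and use
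the long exact sequences of local cohomology.

\begin{Step}
The fundamental class of $X\cap P^0$ in the manifold $P^0$ extends to a class
$\alpha\in H^{2u}_X(P)$.
\end{Step}

The three assertions of Step 1 have the following consequences. The presheaf
$U\mapsto H^{2u}_{X\cap U}(U)$ is a sheaf on $P$. Its sections over $U$ are
determined by their restrictions to $U\cap P^0$. Its sections over $P-\Sigma$
extend uniquely to $P$. It is therefore enough to extend the class to a
neighbourhood of each point $x\in X-\Sigma$.

The fibre of $f$ has dimension $q$ at $x$. Hence we can split $\C^n$ as
$\C^q\times\C^u$ and find a neighbourhood $V\times D$ of $x$, with $V$ open and
connected in $Y\times\C^q$ and $D$ open in $\C^u$, such that
$X\cap(V\times D)\to V$ is finite. The space $V$ is irreducible and has the
same dimension as $X$. So this map is a branched covering, with $\delta$
sheets, say.

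Sending a general point of $V$ to its fibre defines a locally bounded
holomorphic map to the symmetric product $\Sym^\delta\C^u$. Since $V$ is
locally irreducible, it extends to a continuous map
$\sigma:V\to\Sym^\delta\C^u$. The unbranched part of the covering is dense, so
the support of $\sigma(\xi)$ is the fibre over $\xi$ for every $\xi\in V$.

Let $\tau\in H^{2u}_{\{0\}}(\C^u)$ be the orientation class. The sum of its
pull-backs by the $\delta$ projections of $(\C^u)^\delta$ is invariant under
permutations. As the coefficients are rational, it descends to a class
$\bar\tau\in H^{2u}_K(\Sym^\delta\C^u)$, where $K$ is the set of tuples which
contain $0$. Define
$$\psi:V\times D\to\Sym^\delta\C^u,\qquad \psi(\xi,t)=t-\sigma(\xi).$$
Then $\psi^{-1}(K)=X\cap(V\times D)$. Near a general point of $X$ the map
$\psi$ lifts to $(t-s_1(\xi),\dots,t-s_\delta(\xi))$, where the $s_j$ are the
sheets of the covering, and exactly one entry vanishes at that point. So
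$\psi^*\bar\tau$ is the fundamental class there. By (E) it is the required
local extension.

\begin{Step}
The class $[X]\in H^{2u+2}_X(W)$ restricts to zero in $H^{2u+2}_X(P)$.
\end{Step}

Let $\theta\in H^2_P(W)$ be the pull-back by $h$ of the orientation class in
$H^2_{\{0\}}(\C)$. In the derived category of sheaves on $W$ we regard
$\alpha$ and $\theta$ as morphisms
$$\alpha:\Q_X\to\Q_P[2u],\qquad\theta:\Q_P\to\Q_W[2].$$
Their composite is an element of $H^{2u+2}_X(W)$. Near a smooth point of $X$
lying in $P^0$ it is the product of the Thom classes of $X$ in $P$ and of $P$
in $W$, so it equals $[X]$. Such points are dense in $X$. By (E) the composite
equals $[X]$ everywhere.

The restriction of $\theta$ to $P$ is an element of $H^2(P)$, and it is zero
because $h$ is constant on $P$. Hence the composite also restricts to zero.

\begin{Step}
The map $f$ has property $(I_0)$.
\end{Step}

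Let $g:B\to Y$ be holomorphic, with $B$ pure-dimensional, and put
$G=g\times{\rm id}:B\times T\to W$. Then $G^{-1}(X)=B\times_YX$. We must show
that each component of this set has codimension at most $u$ in $B\times T$. By
$(I_1)$ the codimension is at most $u+1$.

Suppose that it equals $u+1$ for some component. Replace $B\times T$ by a small
neighbourhood $B'$ of a general point of that component, and embed $B'$ as a
closed subset of a manifold $\Omega$. In the manifold $\Omega\times W$ the
graph of $G|_{B'}$ meets $\Omega\times X$ properly, in a nonempty set. By (E)
the pull-back of $[X]$ to $B'$ is not zero. But $G$ factors through $P$, so
this pull-back is zero by Step 3. This contradiction ends the proof.
\eop

\proofof{Theorem \ref{hyper}}
If $\gamma_v\geq2v+2$ for all $v$, then Proposition \ref{ineq} applies to every
piece of $X$. Lemma \ref{lower} with $b=0$ and Lemma \ref{upper} then give
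$\phi(f)=\Phi(f)$. This covers the case $\Phi(f)\geq3$, in which
$\gamma_v\geq3v+1\geq2v+2$.

If $\Phi(f)=0$, then $\phi(f)=0$ by Lemma \ref{upper}. If $\Phi(f)\geq1$, then
$\phi(f)\geq1$ by (\ref{novert}) and (A). So the only possible discrepancy is
$\phi(f)=1$, $\Phi(f)=2$. In that case $\gamma_v\geq2v+1$ for all $v$, with
equality for some $v$ by the first paragraph.
\eop

\section{The local degree.}

Let $X$ have pure dimension $d$, and let $F$ be a holomorphic map from $X$ to a
manifold of dimension $d$. If $x$ is isolated in its fibre, then the germ of
$F$ at $x$ is a branched covering. Its number of sheets is the {\it local
degree} $\deg_xF$. It equals the Samuel multiplicity of the ideal of
$\cO_{X,x}$ generated by the components of $F-F(x)$. When $X$ is smooth at $x$,
it is also the colength of that ideal. If $x$ is not isolated in its fibre, we
put $\deg_xF=\infty$.

\begin{Lem}
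\label{analytic}
Let $H$ be a manifold and let $F:X\times H\to\C^d$ be holomorphic. Then the set
$\{(x,h):\deg_xF(\cdot,h)\geq m\}$ is analytic in $X\times H$.
\end{Lem}

\proofof{Lemma \ref{analytic}}
Let $I_n\subset\cO_{X,x}$ be the ideal generated by the $n$-th powers of the
components of $F(\cdot,h)-F(x,h)$, and let $\ell_n(x,h)$ be its colength. If
the local degree is finite, then $\ell_n/n^d$ is at least the local degree and
tends to it as $n\to\infty$. This is Lech's formula
\cite[Theorems 14.10 and 14.12]{Ma}. Otherwise all $\ell_n$ are infinite. So
our set is the intersection of the sets $\{\ell_n\geq mn^d\}$, and it suffices
to show that $\{\ell_n\geq L\}$ is analytic for each $L$.

By Nakayama's lemma, $\ell_n\geq L$ if and only if $I_n+\mm_x^L$ has colength
at least $L$. The latter colength is the fibre dimension at $(x,h)$ of a
coherent sheaf on $X\times H$. This sheaf is the quotient of
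$\cO_{X\times X\times H}$ by the $L$-th power of the ideal of the diagonal
$x'=x$ and by the functions $(F_k(x',h)-F_k(x,h))^n$. The fibre dimension of a
coherent sheaf is upper semicontinuous in the analytic Zariski topology.
\eop

\begin{Lem}
\label{cone}
Let $\lambda$ be a holomorphic map from a manifold to $J_w$, and suppose that
$\lambda(h)=0$. Then $\lambda^{-1}(C_w(m))$ has codimension at most $a_w(m)$ at
$h$.
\end{Lem}

\proofof{Lemma \ref{cone}}
Every component of the cone $C_w(m)$ passes through $0$. Apply the estimate for
the dimension of an intersection in a manifold to the graph of $\lambda$.
\eop

\section{Maps to a smooth space.}

In this section $Y$ is smooth and $f$ is generically finite. By Lemma
\ref{analytic}, the set
$$D_m=\{x\in X:\deg_xf\geq m\}$$
is analytic. It contains $E$.

\begin{Prop}
\label{purity}
If $\fbd_xf=w\geq1$, then $\dim_xD_m\geq d-a_w(m)$.
\end{Prop}

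\setcounter{Step}{0}
\proofof{Proposition \ref{purity}}
We may assume that $Y$ is open in $\C^d$ and that $f(x)=0$. Write $a=a_w(m)$.
We shall perturb $f$ by polynomials in $w$ functions which are coordinates
along the fibre, and count dimensions at general points, where $X$ is smooth.

Let $A$ be a $w$-dimensional component of $f^{-1}(0)$ through $x$. The function
$\dim_xD_m$ is upper semicontinuous, so it is enough to prove the inequality on
a dense subset of $A$. Let $\pi:\tilde X\to X$ be a resolution of
singularities.

\begin{Step}
For $x$ in a dense subset of $A$ there are a holomorphic map $t:U\to\C^w$ on a
neighbourhood $U$ of $x$, a point $\tilde x\in\pi^{-1}(x)$, and local
coordinates $(t\circ\pi,z)$ at $\tilde x$, such that $f\circ\pi$ vanishes on
$\{z=0\}$.
\end{Step}

Let $A'$ be a nonempty open subset of the regular part of $A$. The set
$\pi^{-1}(A')$ is a countable union of manifolds and maps onto $A'$. By Sard's
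theorem one of these manifolds is somewhere submersive over $A'$. So there is a
submanifold $\tilde A\subset\tilde X$ which $\pi$ maps isomorphically onto an
open subset of $A'$. Take $\tilde x\in\tilde A$ and $x=\pi(\tilde x)$. Let $t$
be an extension to $X$ of local coordinates on $A$ at $x$, and let $z$ be a
system of $d-w$ independent equations of $\tilde A$. This proves Step 1.

\medskip

Put $\tilde f=f\circ\pi$, and write the coordinates on $\tilde X$ simply as
$(t,z)$. Let $H$ be the vector space of polynomial maps $\C^w\to\C^d$ of degree
at most $m$. By Lemma \ref{analytic}, the set
$$\cD=\{(x',h)\in U\times H:\ \deg_{x'}(f-h\circ t)\geq m\}$$
is analytic. Its intersection with $\{h=0\}$ is $D_m\cap U$.

For $p=(t_0,z_0)$ near $\tilde x$, let $h_p\in H$ be the Taylor polynomial of
order $m$ of $\tilde f(\cdot,z_0)$ at $t_0$. It depends continuously on $p$,
and $h_{\tilde x}=0$ by Step 1. Let $\Omega$ be the set of those $p$ at which
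both $\pi$ and $\tilde f$ are local biholomorphisms. Since $f$ is generically
finite, $\Omega$ is open and dense near $\tilde x$.

\begin{Step}
For $p\in\Omega$, the fibre of $\cD$ over $\pi(p)$ contains $h_p$ and has
codimension at most $a$ in $H$ at that point.
\end{Step}

The local degree of $f-h\circ t$ at $\pi(p)$ is the multiplicity at $p$ of the
system
\begin{equation}
\label{system}
\tilde f(t,z)-\tilde f(p)-h(t)+h(t_0)=0.
\end{equation}
The matrix $\partial\tilde f/\partial z$ has rank $d-w$ at $p$. So for $h$ near
$h_p$ we can solve $d-w$ of these equations in the form $z=\zeta_h(t)$. Here
$\zeta_h(t_0)=z_0$, and $\zeta$ is holomorphic in $(h,t)$. Substitution in the
other $w$ equations gives a germ $g_h:(\C^w,t_0)\to(\C^w,0)$ with the same
local algebra as (\ref{system}).

Let $\lambda(h)\in J_w$ be the $m$-jet of $g_h$ at $t_0$. The map $\lambda$ is
holomorphic, and near $h_p$ the fibre of $\cD$ is $\lambda^{-1}(C_w(m))$. For
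$h=h_p$ and $z=z_0$ the left side of (\ref{system}) is $O(|t-t_0|^{m+1})$.
Hence so are $\zeta_{h_p}-z_0$ and $g_{h_p}$. Thus $\lambda(h_p)=0$, and Lemma
\ref{cone} applies.

\begin{Step}
$\dim_xD_m\geq d-a$.
\end{Step}

Fix $p\in\Omega$. By Step 2 and the continuity of $h_p$, every neighbourhood of
$(\pi(p),h_p)$ in $\cD$ has fibres of dimension at least $\dim H-a$ over all
points of some nonempty open subset of $X$. So the dimension of $\cD$ at
$(\pi(p),h_p)$ is at least $d+\dim H-a$.

Let $p$ tend to $\tilde x$. Then $(\pi(p),h_p)$ tends to $(x,0)$, and the same
bound holds at $(x,0)$ by semicontinuity. Imposing the $\dim H$ equations $h=0$
gives the result.
\eop

\proofof{Theorem \ref{sheets}, part 1}
Suppose that $a_w(m)\leq s-1$. By Proposition \ref{purity},
$\dim_xD_m>d-s=\dim_xE$. So every neighbourhood of $x$ contains a point at
which the local degree is finite and at least $m$. Near that point $f$ is a
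branched covering with at least $m$ sheets.
\eop

\proofof{Theorem \ref{weights}, part 1}
Write $a_j=a_{w_j}(m_j)$. Let $U_j$ be any neighbourhoods of the $x_j$, so
small that the fibre dimension is at most $w_j$ on $U_j$. By Proposition
\ref{purity} there is an irreducible component $Z_j$ of $D_{m_j}\cap U_j$
through $x_j$ of dimension at least $d-a_j$. Since $Y$ is smooth, the nonempty
set $Z=Z_1\times_Y\dots\times_YZ_i$ has dimension at least $d-\sum a_j$ at
every point.

Choose a nonempty open subset $N$ of $Z$ which is a stratum of
$U_1\times_Y\dots\times_YU_i$, and let $v=\max e_j$. If $v\geq1$, then
(\ref{count}) gives
$$d-\sum a_j\ \leq\ \dim N\ \leq\ d-\gamma_v+\sum\min(v,w_j),$$
contrary to the hypothesis. So $v=0$. Hence there are points $x_j'\in U_j$ with
a common image $y'$, at which the local degrees are finite and at least $m_j$.
Every point in a dense open subset of a neighbourhood of $y'$ then has at least
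$m_j$ preimages in $U_j$, for all $j$.

If there is only one non-discrete fibre, then $\gamma_v=d$ for
$v\leq\max w_j$, and the strongest of the conditions is (\ref{cond}).
\eop

\section{The extremal maps.}

\proofof{Proposition \ref{numbers}}
Consider the map $(P,R)\mapsto PR$, where $P$ is a monic polynomial of degree
$w$ in one variable and $R$ has degree at most $a$. Source and target have
dimension $w+a+1$. A nonzero polynomial has at most $\binom{w+a}{w}$ preimages,
and $E=\{R=0\}$ has codimension $a+1$. Part 1 of Theorem \ref{sheets} gives
$\mu_w(a)\leq\binom{w+a}{w}<\infty$.

Next, $a_{w+1}(m)\leq a_w(m)$. Indeed, for $g\in J_{w+1}$ close to
$(0,\dots,0,t_{w+1})$ we can solve the last equation for $t_{w+1}$, substitute
in the others and take the $m$-jet. This defines a map to $J_w$ to which Lemma
\ref{cone} applies. Since $a_1(m)=m-1$, we get $\mu_w(a)\geq a+1$, with
equality for $w=1$.

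The ideals of colength $m$ in $\cO_2$ form a variety of dimension $m-1$
\cite{Br}. Each $g\in C_2(m)$ has both components in one of these ideals. For a
fixed ideal this imposes $2(m-1)$ linear conditions on $g\in J_2$. Hence
$a_2(m)\geq m-1$, which finishes the proof of 1.

Finally, let $1\leq u\leq w$. A germ $(\C^u,0)\to(\C^u,0)$ whose components
have order at least $k$ has multiplicity at least $k^u$. Counting the
coefficients which must vanish, we obtain
$$a_w(k^u)\leq a_u(k^u)\leq u\left(\binom{u+k-1}{u}-1\right).$$
For $k=2$ the right side is $u^2$, which gives 2. For $u=w$ and $k\to\infty$ it
is asymptotic to $k^w/(w-1)!$, which gives 3.
\eop

\proofof{Theorem \ref{weights}, part 2}
By Proposition \ref{numbers} we can choose $L\geq\max m_j$ such that
$a_{w_j}(L)\geq d$ for all $j$. Let $V_j=\C^{w_j}\oplus J_{w_j}$ be the space
of all polynomial maps $\C^{w_j}\to\C^{w_j}$ of degree at most $L$. The cone
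$C_{w_j}(m_j)$ has codimension $w_j+a_{w_j}(m_j)$ in $V_j$. By assumption, the
product of these cones has codimension at least $d$ in $\prod V_j$.

A general linear map from $\C^d$ sends no nonzero vector into a given algebraic
cone of codimension at least $d$. So a general linear map
$$\C^d\to V_1\times\dots\times V_i,\qquad y\mapsto(g_{1,y},\dots,g_{i,y}),$$
has the following properties:
\begin{itemize}
\item[(a)] there is no $y\neq0$ with $g_{j,y}\in C_{w_j}(m_j)$ for all $j$,
\item[(b)] $g_{j,y}\notin C_{w_j}(L)$ for all $j$ and all $y\neq0$,
\item[(c)] each linear map $y\mapsto g_{j,y}(0)$ is surjective.
\end{itemize}
For a small ball $T_j\subset\C^{w_j}$ centred at $0$, put
$$X_j=\{(t,y)\in T_j\times\C^d:\ g_{j,y}(t)=0\}.$$
By (c) this is a vector bundle of rank $d-w_j\geq1$ over $T_j$, hence a
manifold of dimension $d$. Let $X$ be the disjoint union of the $X_j$, let $f$
be the projection to $\C^d$, and let $x_j=(0,0)\in X_j$. The fibre of $f$ over
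$0$ is the disjoint union of the balls $T_j$.

We use the following observation.

\medskip
\noindent$(*)$ {\it Let $y_k\neq0$, and suppose that $g_{j,y_k}$ has $m$
distinct zeros, all tending to $0$ as $k\to\infty$. Then
$g_{j,y}\in C_{w_j}(m)$ for every limit point $y$ of the sequence $y_k/|y_k|$.}
\medskip

\noindent Indeed, the zeros do not change when $y_k$ is rescaled. So $0$ is a
zero of $g_{j,y}$. If it is isolated, its multiplicity is at least $m$ by
Rouch\'e's theorem, and otherwise the multiplicity is infinite.

By $(*)$ and (b), if $T_j$ is small enough, then $g_{j,y}$ has fewer than $L$
zeros in $T_j$ for every $y\neq0$. Thus $f$ is generically finite, and its only
non-discrete fibre lies over $0$. If $m_1x_1+\dots+m_ix_i$ were approximable,
there would be a single sequence $y_k\neq0$ satisfying the hypothesis of $(*)$
with $m=m_j$ for every $j$. A limit point of $y_k/|y_k|$ would then contradict
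(a).
\eop

\proofof{Theorem \ref{sheets}, part 2}
First let $d=w+s$, and put $m=\mu_w(s-1)+1$. Then $w+a_w(m)\geq d$, so the
preceding construction applies with $i=1$, $w_1=w$ and $m_1=m$. By $(*)$ and
(a), if the ball $T_1$ is small enough, then every fibre over $\C^d-\{0\}$ has
fewer than $m$ points. The set $E=T_1\times\{0\}$ has dimension $w$ and
codimension $s$. For $d>w+s$, take the product of this map with the identity of
$\C^{d-w-s}$.
\eop

\end{document}
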